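# Kleene's theorem for partial Conway semirings without matrix identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloom, Ésik and Kuich proved that the recognizable and the rational elements of a partial Conway semiring coincide. Their proof depends on the theorem that the Conway identities lift to matrices. We give a short, self-contained proof that uses nothing about the star of a matrix beyond its definition. Automata are built by undoing state elimination, and the Conway identities are needed for one scalar computation. When coefficients commute with generators, that computation is unnecessary, and the theorem follows from $a^*=1+aa^*=1+a^*a$ alone.

## 1. The theorem

We use the definitions of [3], writing $D$, $K$, $L$, $R$ for its $D(S)$, $S_0$, $S_0\Sigma$, $\mathbf{Rat}'_S(S_0,\Sigma)$.

A *partial $^*$-semiring* is a semiring $S$ with a two-sided ideal $D$ and a map $^*:D\to S$. It is a *partial Conway semiring* if

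$$(a+b)^*=a^*(ba^*)^*\qquad(a,b\in D),\tag{S}$$

$$(ab)^*=1+a(ba)^*b\qquad(a\in D\text{ or }b\in D).\tag{P}$$

Taking one factor in (P) to be $1$ gives the *fixed point identities*

$$a^*=1+aa^*=1+a^*a\qquad(a\in D).\tag{F}$$

In particular $0^*=1$. For $a\in D$ put $a^+=aa^*\in D$.

The star of an $n\times n$ matrix over $D$ is defined recursively [3, Definition 3.4]. For $n=1$ it is the given star. For $n>1$, split off the last row and column, so that the block $d$ below is $1\times1$, and put

$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^*=\begin{pmatrix}e&ebd^*\\fca^*&f\end{pmatrix},\qquad e=(a+bd^*c)^*,\quad f=(d+ca^*b)^*.\tag{M}$$

Fix a subsemiring $K\subseteq S$ and a subset $\Sigma\subseteq D$. Elements of $K$ need not commute with each other or with elements of $\Sigma$.

For $X\subseteq D$, an *$X$-automaton* is a triple $(\alpha,A,\beta)$ with $\alpha\in K^{1\times n}$, $A\in X^{n\times n}$ and $\beta\in K^{n\times1}$. Its *behavior* is $\alpha A^*\beta$. Let $L$ be the set of finite, possibly empty, sums $\sum x_i\sigma_i$ with $x_i\in K$ and $\sigma_i\in\Sigma$. The set $\mathrm{Rec}$ of *recognizable* elements consists of the behaviors of $L$-automata.

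Let $R$ be the least subset of $D$ that contains $\Sigma\cup\{0\}$ and is closed under sum, product, $^+$, and left and right multiplication by elements of $K$. The set of *rational* elements is $\mathrm{Rat}=K+R$.

**Theorem 1** (Bloom, Ésik and Kuich [3, Theorem 6.11]). *In every partial Conway semiring, for every $K$ and $\Sigma$ as above, $\mathrm{Rec}=\mathrm{Rat}$.*

## 2. Previous proofs and what is new

Theorem 1 generalizes the theorems of Kleene on languages and of Schützenberger on power series. The usual proofs of those cases [1, 13] use sums over paths, quotients, or uniqueness of solutions of linear equations. None of these is available in a general partial Conway semiring.

The equational approach goes back to Conway [5] and to Bloom and Ésik [2]. A textbook treatment for a total star is [7, Chapter 1], and later variants appear in [6, 8, 9]. Every proof I know at this level of generality first lifts the star identities to matrices. The proof in [3] has three layers:

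1. Identity (S) holds for square matrices, and (P) holds for rectangular matrices [3, Theorem 3.5].
2. Formula (M) holds for every partition into blocks with square diagonal blocks [3, Theorem 3.8].
3. Automata are constructed for zero, a generator, sum, product, $^+$, the two scalar multiplications, and addition of a constant. Their behaviors are computed using layers 1 and 2, and the invariant $\alpha\beta=0$ is carried through the induction.

For the proofs of layers 1 and 2, [3] refers to the monograph [2].

**The new proof**, given in full in Section 3, removes layers 1 and 2. It replaces layer 3 by one rule that adds a state, one automaton without cycles, and a short induction on scalars. It uses no outside result.

Section 4 shows that the matrix identities are not present in disguise. If $\sigma x\in L$ for all $\sigma\in\Sigma$ and $x\in K$, the same argument proves $\mathrm{Rec}=\mathrm{Rat}$ from (F) alone. It therefore works in structures where (S) fails even for scalars. To my knowledge this extension is also new. An example shows that the single use of (S) cannot be removed in general.

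**Credit for ideas.** State elimination is due to Brzozowski and McCluskey [4]. Building an automaton by expanding edges labelled with expressions goes back to Ott and Feinstein [12], and Gulan [10] studies such expansions together with the inverse reductions. The ring-theoretic analogue is Higman's linearization trick [11]. Equation (2) below is the semiring form of the Sherman–Morrison formula [14].

What is added here is a class of expressions whose expansion needs no empty transitions and is exactly inverse to the recursion (M), together with a scalar proof that these expressions suffice.

## 3. The proof

Lemmas 1 and 2 use only (F).

**Lemma 1.** *Let $X\subseteq D$ contain $0$ and be closed under sum, product and $^+$. If $A$ is a square matrix over $X$, then $A^*=I+B$ for some matrix $B$ over $X$.*

*Proof.* We use induction on the size of $A$. In size one, $a^*=1+a^+$.

In (M), the matrices $a^*$ and $d^*$ have the stated form by induction. Multiplying a matrix over $X$, on either side, by a matrix of that form gives a matrix over $X$. Hence $a+bd^*c$ and $d+ca^*b$ are over $X$. By induction $e$ and $f$ have the stated form, and so $ebd^*$ and $fca^*$ are over $X$. ∎

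Define *terms* inductively. A term is a formal sum

$$\ell+u_1v_1^*w_1+\dots+u_kv_k^*w_k\qquad(k\ge0),$$

where $\ell\in L$ and the $u_i,v_i,w_i$ are previously constructed terms. Every term has a value in $D$. Let $T$ be the set of these values, and let

$$U=\{t_1x_1+\dots+t_mx_m:\ m\ge0,\ t_i\in T,\ x_i\in K\}.$$

Thus $L\subseteq T\subseteq U\subseteq D$.

**Lemma 2.** $K+U\subseteq\mathrm{Rec}$.

*Proof.* Let $s=x+t_1x_1+\dots+t_mx_m$ with $x,x_i\in K$ and $t_i\in T$. We may assume $m\ge1$. By (M) and induction, the star of a zero matrix is the identity. So for the row $t=(t_1,\dots,t_m)$, formula (M) gives

$$\begin{pmatrix}0&0\\t&0\end{pmatrix}^*=\begin{pmatrix}I&0\\t&1\end{pmatrix}.$$

With initial vector $(0,\dots,0,1)$ and final vector $(x_1,\dots,x_m,x)^{\mathsf T}$, we obtain a $T$-automaton with behavior $s$.

It remains to show that the behavior of any $T$-automaton $(\alpha,A,\beta)$ is recognizable. Choose a term for each entry of $A$, and use induction on the total number of star symbols in these terms. If there are none, $A$ is over $L$.

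Otherwise some entry, in position $(i,j)$ say, has the form $p+uv^*w$ with terms $p,u,v,w$. Replace this entry by $p$, and call the resulting matrix $a$. Add a new last state with an edge $u$ from state $i$, a loop $v$, and an edge $w$ to state $j$. That is, put

$$A'=\begin{pmatrix}a&b\\c&v\end{pmatrix},$$

where the column $b$ has $u$ in position $i$, the row $c$ has $w$ in position $j$, and their other entries are $0$.

Then $a+bv^*c=A$. By the definition (M), the upper left block of $(A')^*$ is therefore $A^*$, and

$$\begin{pmatrix}\alpha&0\end{pmatrix}(A')^*\begin{pmatrix}\beta\\0\end{pmatrix}=\alpha A^*\beta.$$

The terms in $A'$ contain one star fewer than those in $A$, so the induction hypothesis applies. ∎

**Lemma 3.** $R\subseteq U$.

*Proof.* The set $T$ is closed under sum. We have $KT\subseteq T$ by induction on terms, since a left coefficient is absorbed by $\ell$ and the $u_i$. The set $T$ is also closed under product and $^+$, because (F) gives

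$$uw=u\,0^*w,\qquad v^+=v+vv^*v.\tag{1}$$

Put $Q=K+U$. Since $(tx)t'=t(xt')\in T$ for $t,t'\in T$ and $x\in K$, we have $QT\subseteq T$. Hence $QU\subseteq U$. Clearly also $UK\subseteq U$. So $Q$ is a subsemiring of $S$, and $U$ is a two-sided ideal of $Q$ containing $\Sigma$. Of the closure properties that define $R$, only closure under $^+$ remains to be checked for $U$.

We show that $s^*\in Q$ for every $s=t_1x_1+\dots+t_mx_m\in U$, by induction on $m$. For $m=0$ we have $0^*=1$. Otherwise write $s=a+tx$ with $a\in U$, $t\in T$, $x\in K$ and, by induction, $a^*\in Q$. Apply (S), and then apply (P) to the factors $t\in D$ and $xa^*$:

$$s^*=a^*(txa^*)^*=a^*\bigl(1+t\,(xa^*t)^*\,xa^*\bigr).\tag{2}$$

The element $v=xa^*t$ lies in $QT\subseteq T$, so $v^*=1+v^+\in Q$. The right side of (2) is thus built from elements of $Q$ by sums and products, and $s^*\in Q$.

It follows that $s^+=ss^*\in UQ\subseteq U$ for every $s\in U$. ∎

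**Proof of Theorem 1.** Let $(\alpha,A,\beta)$ be an $L$-automaton. Since $L\subseteq R$, Lemma 1 gives $A^*=I+B$ with $B$ over $R$. Hence $\alpha A^*\beta=\alpha\beta+\alpha B\beta\in K+R$, and $\mathrm{Rec}\subseteq\mathrm{Rat}$. Conversely, Lemmas 3 and 2 give

$$\mathrm{Rat}=K+R\subseteq K+U\subseteq\mathrm{Rec}.\qquad∎$$

## 4. Which identities are needed

This section is not needed for Theorem 1. Equation (2) is the only step above that uses more than (F), and its only purpose is to handle coefficients on the right.

**Theorem 2.** *Let $S$ be a partial $^*$-semiring satisfying (F), with matrix star defined by (M). If $\sigma x\in L$ for all $\sigma\in\Sigma$ and $x\in K$, then $\mathrm{Rec}=\mathrm{Rat}$.*

*Proof.* The hypothesis gives $LK\subseteq L$. Then $TK\subseteq T$ by induction on terms, since a right coefficient is absorbed by $\ell$ and the $w_i$. The first paragraph of the proof of Lemma 3 uses only (F), and shows that $T$ has all the other closure properties defining $R$. So $R\subseteq T\subseteq U$. Lemmas 1 and 2 finish the proof as before. ∎

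The hypothesis holds whenever $K$ commutes with $\Sigma$. This includes power series over an arbitrary semiring $K$, with $\Sigma$ the alphabet.

The hypothesis can also be enforced by replacing $\Sigma$ with $\{\sigma y:\sigma\in\Sigma,\ y\in K\}$, which does not change $R$. So (F) always suffices if transitions may be sums of two-sided monomials $x\sigma y$. For the one-sided transitions of Theorem 1, even (P) is not enough.

**Proposition 3.** *There is a semiring with a total star satisfying (P), and hence (F), in which $\mathrm{Rec}\ne\mathrm{Rat}$ for suitable $K$ and $\Sigma$.*

*Proof.* Let $S=D$ be the semiring of all languages over $\{\mathtt a,\mathtt b,\mathtt c\}$, and let $s=1+\mathtt a+\mathtt{ab}$. Give $S$ the usual Kleene star with one exception: $s^*$ is the set of all words.

Suppose $YZ=s$. Both factors contain the empty word, so both are subsets of $s$. Every nonempty word of $s$ contains exactly one $\mathtt a$, so one factor is $1$ and the other is $s$. Thus $YZ=s$ if and only if $ZY=s$. In that case (P) reads $s^*=1+ss^*$ or $s^*=1+s^*s$, and both hold because $s$ contains the empty word. Every other instance of (P) involves only the usual star, and so holds too.

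Let $K$ consist of the languages over $\{\mathtt b\}$, and let $\Sigma=\{1+\mathtt a,\ \mathtt a\}$. Then $s\in R$, so $s^+$ is rational. It contains the word $\mathtt c$.

Let $X$ be the set of languages $Y(1+\mathtt a)+Z\mathtt a$, where $Y$ and $Z$ are languages over $\{\mathtt a,\mathtt b\}$. A member of $X$ that contains $\mathtt{ab}$ also contains $\mathtt{aba}$. Hence $s\notin X$, and the star on $X$ is the usual one.

The set $X$ contains $L$, and is closed under sum and under left multiplication by languages over $\{\mathtt a,\mathtt b\}$. It is therefore closed under product and under $v\mapsto v^+=v^*v$. By Lemma 1, every recognizable element is a language over $\{\mathtt a,\mathtt b\}$. Thus $s^+\notin\mathrm{Rec}$. ∎

By Theorem 1, (S) fails in this semiring. Theorem 2 nevertheless applies to it with $K=\{0,1\}$ and any $\Sigma$.

**Remark on size.** The rewritings (1) and (2) duplicate subexpressions, so our automata can be much larger than those constructed in [3]. Theorem 1 makes no assertion about size, but the classical constructions remain preferable as algorithms.
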